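\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{Var}

\title{Statistical bounds for entropic optimal transport\\ without empirical process theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Mena and Weed (2019) that the empirical entropic OT cost between subgaussian measures on $\RR^d$ converges at the rate $1/\sqrt n$.
The proof uses the inequalities of Jensen and H\"older and a partition of space into unit cubes.
It needs no smoothness of the potentials, no chaining and no truncation.
It also lowers the power of the subgaussian parameter from $\lceil 5d/2\rceil+6$ to $d+2$, and requires only $4d+4$ moments.
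As an application, we recover the central limit theorem for entropic OT.
\end{abstract}

\section{Introduction}
Optimal transport (OT) is a standard way to compare probability distributions, and in practice it is often computed with an entropic penalty \citep{Cut13}.
The penalty has a statistical benefit as well as a computational one.
\citet{Gen19} showed that, for compactly supported measures, the plug-in estimate of the regularized cost converges at the rate $1/\sqrt n$ in every dimension.
\citet{MW19} extended this to subgaussian measures, with a constant polynomial in the parameters of the problem.
Their proof uses empirical process theory, and later work on the subgaussian case builds on their estimates \citep{dB23,GH24}.

For bounded costs there is a simpler route, based on the concavity of the dual problem.
It was introduced by \citet{RS25}, made to yield polynomial constants by \citet{Str23}, and developed further by \citet{GNS26}.
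\citet{HW25} carried it over to unbounded measures by truncation.
Their result covers many costs, but it loses a power of $\log n$ and so does not recover the theorem of Mena and Weed.
We show that for the quadratic cost the concavity argument can be applied to unbounded measures directly, with no loss.

\subsection{Summary of contributions}
We obtain:
\textbf{(i)} A proof of the sample complexity bound of \citet{MW19}, with a smaller exponent and under a weaker assumption (Section~\ref{sec:sample}).
To our knowledge, it is the first proof of that bound which avoids empirical process theory.
\textbf{(ii)} A derivation of their central limit theorem from the same estimates (Section~\ref{sec:clt}).

The proof of (i) is contained entirely in Section~\ref{sec:sample}.
The only result on optimal transport that it uses is the existence of optimal potentials, recalled next.

\subsection{Background and preliminaries}
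Write $|\cdot|$ for the Euclidean norm, $c(x,y)=\frac12|x-y|^2$, and $\mu f=\int f\dd\mu$.
For probability measures $\mu,\nu$ on $\RR^d$ with finite second moments, let
\[
S_\epsilon(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\Big[\int c\dd\pi+\epsilon H(\pi\,|\,\mu\otimes\nu)\Big],\qquad S=S_1,
\]
where $\Pi(\mu,\nu)$ is the set of couplings and $H$ is relative entropy.

We use the following classical fact (\citealp{Csi75}; see \citealp[Section~4]{Nut22}).
There are real-valued Borel functions $f\in L^1(\mu)$ and $g\in L^1(\nu)$, the \emph{potentials}, such that the optimal coupling $\pi$ for $S(\mu,\nu)$ has density
\[
p(x,y)=e^{f(x)+g(y)-c(x,y)}
\]
with respect to $\mu\otimes\nu$.
The potentials are a.e.\ unique up to adding a constant to $f$ and subtracting it from $g$.
In particular $S(\mu,\nu)=\mu f+\nu g$, and
\begin{equation}\label{eq:marg}
\int p(x,y)\dd\nu(y)=1\quad\mu\text{-a.e.},\qquad \int p(x,y)\dd\mu(x)=1\quad\nu\text{-a.e.}
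\end{equation}
We always choose the constant so that $\mu f=\nu g=\frac12S(\mu,\nu)\ge0$.

Let $P_n$ and $Q_m$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$.
Following \citet{MW19}, we call $P$ \emph{$\sigma^2$-subgaussian} if $E_Pe^{|X|^2/(2d\sigma^2)}\le2$.
The symbol $C_d$ denotes a constant depending only on $d$, which may change from line to line.

\section{Sample complexity under a moment assumption}\label{sec:sample}
Our goal is the following result.

\begin{theorem}[{\citealp[Theorem~2]{MW19}}]\label{thm:mw}
For $\sigma^2$-subgaussian $P$ and $Q$,
\[
E|S(P_n,Q_n)-S(P,Q)|\le C_d\big(1+\sigma^{\lceil5d/2\rceil+6}\big)\frac1{\sqrt n}.
\]
\end{theorem}

The original proof bounds the derivatives of the potentials up to order $\lceil d/2\rceil+1$, in terms of a random subgaussian parameter of the samples.
It then estimates the covering numbers of a weighted H\"older class and applies a chaining bound.
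We prove a stronger statement without any of these steps.

\begin{theorem}\label{thm:main}
If $E_P|X|^{4d+4}$ and $E_Q|Y|^{4d+4}$ are at most $M^{4d+4}$, where $M\geq 0$, then for all $n,m\ge1$,
\[
E|S(P_n,Q_m)-S(P,Q)|\le C_d(1+M)^{d+2}\Big(\frac1{\sqrt n}+\frac1{\sqrt m}\Big).
\]
\end{theorem}

If $P$ and $Q$ are $\sigma^2$-subgaussian, the inequality $t^k\le k!\,e^t$, with $t=|X|^2/(2d\sigma^2)$ and $k=2d+2$, shows that we may take $M=C_d\sigma$.
Since $d+2\le\lceil5d/2\rceil+6$, Theorem~\ref{thm:mw} follows.
Rescaling both measures by $\epsilon^{-1/2}$ gives a bound for every $\epsilon>0$.

\begin{corollary}
For $\sigma^2$-subgaussian $P$ and $Q$,
\[
E|S_\epsilon(P_n,Q_n)-S_\epsilon(P,Q)|\le C_d\,\epsilon\Big(1+\frac\sigma{\sqrt\epsilon}\Big)^{d+2}\frac1{\sqrt n}.
\]
\end{corollary}

For small $\epsilon$ the prefactor has order $\epsilon^{-d/2}$, as in the bound of \citet{Str23} for measures on a ball.

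The proof starts as Stromme's does.
We test the population density $p$ on the samples, and bound the error in the cost by pairing the potentials with the errors in the marginals.
In the bounded case one finishes with the Cauchy--Schwarz inequality and a bound on $\int p^2\dd P\dd Q$.
For subgaussian measures that integral can be infinite (Appendix~\ref{app:example}).
We therefore use H\"older's inequality with exponents $4$ and $4/3$ instead.
The potentials turn out to be bounded in $L^4$, and the errors in the marginals are of order $1/\sqrt n$ in $L^{4/3}$.

Let $f,g,p,\pi$ refer to the pair $(P,Q)$, and let $\hat f,\hat g,\hat p$ refer to $(P_n,Q_m)$.
Set $u=\hat f-f$ and $v=\hat g-g$, and define
\[
r(x)=\int p(x,y)\dd Q_m(y),\qquad s(y)=\int p(x,y)\dd P_n(x).
\]
Since $S(P_n,Q_m)=P_n\hat f+Q_m\hat g$,
\begin{equation}\label{eq:decomp}
S(P_n,Q_m)-S(P,Q)=(P_n-P)f+(Q_m-Q)g+R,\qquad R:=P_nu+Q_mv.
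\end{equation}
Our first proposition controls the remainder $R$.
It is the concavity argument of \citet{Str23}, written out directly.

\begin{proposition}\label{prop:concave}
Let $D=P_n[u(1-r)]+Q_m[v(1-s)]$. Then $0\le R-P_n(1-r)\le D$.
\end{proposition}
\begin{proof}
Put $h(x,y)=u(x)+v(y)$, so that $\hat p=pe^h$.
The inequalities $e^{\pm h}\ge1\pm h$ give
\[
ph\le\hat p-p\le\hat ph.
\]
Integrate against $P_n\otimes Q_m$.
By \eqref{eq:marg} for $\hat p$, the right side gives $R$ and the middle gives $P_n(1-r)$.
The left side gives $P_n[ur]+Q_m[vs]=R-D$.
\end{proof}

Next we bound the potentials.
The pointwise upper bound in the proof is standard, and appears in \citet{MW19}.
For the lower bound we apply Jensen's inequality under the optimal coupling, which makes exponential moments unnecessary.

\begin{proposition}\label{prop:potentials}
Let $f,g$ be the potentials of any pair $(\mu,\nu)$, and let $k\ge1$.
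Then $\mu|f|^k$ and $\nu|g|^k$ are at most $2\int c^k\dd\mu\dd\nu$.
\end{proposition}
\begin{proof}
Let $a(x)=\int c(x,y)\dd\nu(y)$ and $b(y)=\int c(x,y)\dd\mu(x)$.
By \eqref{eq:marg}, Jensen's inequality and $\nu g\ge0$, for $\mu$-a.e.\ $x$,
\[
e^{-f(x)}=\int e^{g(y)-c(x,y)}\dd\nu(y)\ge e^{-a(x)}.
\]
Thus $f\le a$, and likewise $g\le b$.
Now $e^{f}=e^{c-g}p\ge e^{-b}p$, and $p(x,\cdot)\,\nu$ is a probability measure, so
\[
e^{f(x)}\ge\int e^{-b(y)}p(x,y)\dd\nu(y)\ge\exp\Big(-\int b(y)p(x,y)\dd\nu(y)\Big).
\]
The two bounds and Jensen's inequality give $|f(x)|^k\le a(x)^k+\int b(y)^kp(x,y)\dd\nu(y)$.
Integrating and using \eqref{eq:marg}, we get $\mu|f|^k\le\mu(a^k)+\nu(b^k)\le2\int c^k\dd\mu\dd\nu$.
The argument for $g$ is symmetric.
\end{proof}

The key estimate is a substitute for the square integrability of $p$.
Like the density bound of \citet{Str23}, it compares $p$ with the reciprocal of the mass of a small set.
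In place of a Lipschitz bound on the potentials, it uses the identity \eqref{eq:swap} below, in which the potentials cancel.
That identity is known as cyclical invariance \citep{BGN21}.

\begin{proposition}\label{prop:density}
Under the assumption of Theorem~\ref{thm:main},
\[
\int\Big(\int p(x,y)^2\dd P(x)\Big)^{2/3}\dd Q(y)\le C_d(1+M)^{4d/3},
\]
and the same holds with the roles of the two variables exchanged.
\end{proposition}
\begin{proof}
By the form of $p$,
\begin{equation}\label{eq:swap}
p(x,y)\,p(x',y')=e^{\langle x-x',\,y-y'\rangle}\,p(x,y')\,p(x',y).
\end{equation}
Let $A$ and $B$ range over the translates of $[0,1)^d$ by $\mathbb Z^d$ with $P(A)>0$ and $Q(B)>0$.
Then $\pi(A\times B)>0$, because $p>0$.
Write $\pi(A|y)=\int_Ap(x,y)\dd P(x)$.

If $(x,y)$ and $(x',y')$ both lie in $A\times B$, the exponential in \eqref{eq:swap} is at most $e^d$.
Integrate over $(x',y')\in A\times B$ against $P\otimes Q$, and use $\int_Bp(x,y')\dd Q(y')\le1$.
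This gives
\[
p(x,y)\le e^d\,\frac{\pi(A|y)}{\pi(A\times B)}\qquad\text{for $P$-a.e.\ $x\in A$ and all $y\in B$.}
\]
Hence, for $Q$-a.e.\ $y\in B$,
\[
\Big(\int p(x,y)^2\dd P(x)\Big)^{2/3}
\le\Big(e^d\sum_A\frac{\pi(A|y)^2}{\pi(A\times B)}\Big)^{2/3}
\le e^{2d/3}\sum_A\frac{\pi(A|y)}{\pi(A\times B)^{2/3}},
\]
where we used the subadditivity of $t\mapsto t^{2/3}$ and $\pi(A|y)\le1$.
Since $\int_B\pi(A|y)\dd Q(y)=\pi(A\times B)$, the integral in the statement is at most $e^{2d/3}\sum_{A,B}\pi(A\times B)^{1/3}$.

It remains to bound this sum.
For $z\in\mathbb Z^{2d}$, put $\pi_z=\pi(z+[0,1)^{2d})$ and $W_z=(1+|z|/L)^{2d+2}$, where $L=1+M$.
H\"older's inequality gives
\[
\sum_z\pi_z^{1/3}\le\Big(\sum_z\pi_zW_z^2\Big)^{1/3}\Big(\sum_zW_z^{-1}\Big)^{2/3}.
\]
On the cube indexed by $z$ we have $|z|\le|x|+|y|+\sqrt{2d}$, so the first sum on the right is at most $C_d$ by the moment assumption.
The second is at most $C_dL^{2d}$, by comparison with an integral over $\RR^{2d}$.
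\end{proof}

These three propositions give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a possibly random function $\xi$ of $x$, of $y$, or of both, write
\[
\|\xi\|_q=\Big(E\int|\xi|^q\dd P_n\dd Q_m\Big)^{1/q}.
\]
If $\xi$ is not random, this is its norm in $L^q(P\otimes Q)$.
As $4d+4\ge8$, we have $\|c\|_4\le2M^2$.
Proposition~\ref{prop:potentials}, applied to $(P,Q)$ and to $(P_n,Q_m)$, then shows that $\|f\|_4$, $\|g\|_4$, $\|\hat f\|_4$ and $\|\hat g\|_4$ are at most $3M^2$.
So $\|u\|_4,\|v\|_4\le6M^2$.

For $Q$-a.e.\ $y$, the variable $s(y)$ is an average of $n$ i.i.d.\ terms of mean one.
Therefore
\[
E|1-s(y)|^{4/3}\le\big(\var s(y)\big)^{2/3}\le\Big(\frac1n\int p(x,y)^2\dd P(x)\Big)^{2/3}.
\]
The function $s$ is independent of $Q_m$, so $\|1-s\|_{4/3}^{4/3}$ is the integral of the left side against $Q$.
By Proposition~\ref{prop:density} and symmetry,
\begin{equation}\label{eq:defect}
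\|1-s\|_{4/3}\le\frac{C_d(1+M)^d}{\sqrt n},\qquad\|1-r\|_{4/3}\le\frac{C_d(1+M)^d}{\sqrt m}.
\end{equation}
Proposition~\ref{prop:concave} and H\"older's inequality now yield
\begin{align}
E|R|\le E|P_n(1-r)|+ED&\le(1+\|u\|_4)\|1-r\|_{4/3}+\|v\|_4\|1-s\|_{4/3}\notag\\
&\le C_d(1+M)^{d+2}\Big(\frac1{\sqrt n}+\frac1{\sqrt m}\Big).\label{eq:R}
\end{align}
Finally, $E|(P_n-P)f|\le\|f\|_2/\sqrt n\le3M^2/\sqrt n$, and similarly $E|(Q_m-Q)g|\le3M^2/\sqrt m$.
The claim follows from \eqref{eq:decomp}.
\end{proof}

\section{The central limit theorem}\label{sec:clt}
\citet[Theorem~3]{MW19} also proved a central limit theorem for subgaussian measures, centered at the expected cost.
\citet{dB23} and \citet{Gol24} showed that it can be centered at the population cost.
Both forms follow from the estimates of Section~\ref{sec:sample}.
As \citet{GNS26} do for compact supports, we use the fact that the potentials appearing in $D$ converge.

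\begin{theorem}\label{thm:clt}
Suppose that $P$ and $Q$ have finite moments of order $4d+6$.
Let $n,m\to\infty$ with $n/(n+m)\to\lambda$.
Put $N=nm/(n+m)$, $\hat S=S(P_n,Q_m)$ and $\tau^2=(1-\lambda)\var_Pf+\lambda\var_Qg$.
Then
\[
\sqrt N\big(\hat S-S(P,Q)\big)\overset{\mathcal D}{\to}\mathcal N(0,\tau^2),\qquad
\sqrt N\big(E\hat S-S(P,Q)\big)\to0,\qquad
N\var\hat S\to\tau^2.
\]
The same holds for $\hat S=S(P_n,Q)$, with $N=n$ and $\lambda=0$.
\end{theorem}

\begin{proof}
We treat both cases together.
In the one-sample case, read $Q_m=Q$ and $1/m=0$ throughout.
Then $r=1$, and Section~\ref{sec:sample} applies unchanged; the integrals in Proposition~\ref{prop:concave} converge because $v\in L^4(Q)$ and $s\in L^{4/3}(Q)$ almost surely.

\medskip\noindent\emph{Step 1: $\|h\|_4\to0$, where $h(x,y)=u(x)+v(y)$.}
The proof of Proposition~\ref{prop:concave} shows that $D=\int p\,h(e^h-1)\dd P_n\dd Q_m$, and $ED\to0$ by \eqref{eq:R}.
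The integrand is nonnegative, so for all $\delta,\eta>0$,
\[
E\,(P_n\otimes Q_m)(|h|>\delta)\le(P\otimes Q)(p<\eta)+\frac{ED}{\eta\,\delta(1-e^{-\delta})}.
\]
Since $p>0$, the left side tends to zero for every $\delta$.
By Proposition~\ref{prop:potentials} with $k=5$, the norms $\|h\|_5$ are bounded.
Hence $\|h\|_4\to0$.

\medskip\noindent\emph{Step 2: $\sqrt N\,E|R|\to0$.}
Because $P_n(1-r)=Q_m(1-s)$, the value of $D$ is unchanged if we replace $(u,v)$ by $(u+t,v-t)$ with $t=Q_mv$.
The new functions are $\int h\dd Q_m$ and $h-\int h\dd Q_m$, whose $\|\cdot\|_4$ norms are at most $2\|h\|_4$.
H\"older's inequality, \eqref{eq:defect} and Step~1 give $ED=o(N^{-1/2})$.

Given $Q_m$, the variables $1-r(X_i)$ are independent and centered.
For such variables $E|\sum_i\xi_i|^{4/3}\le2\sum_iE|\xi_i|^{4/3}$ \citep{vBE65}.
Thus
\[
E|P_n(1-r)|\le2n^{-1/4}\|1-r\|_{4/3}=o(N^{-1/2}),
\]
and Proposition~\ref{prop:concave} completes the step.
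The first two claims of the theorem now follow from \eqref{eq:decomp} and the classical central limit theorem.

\medskip\noindent\emph{Step 3: $\sqrt N(\hat S-E\hat S)$ is bounded in $L^4$.}
We resample one point, following \citet{dBL19}.
Let $\hat S'$ be the cost after $X_1$ is replaced by an independent copy $X'$.
The optimal coupling for $\hat S$ is $\frac1n\sum_i\delta_{X_i}\otimes\kappa_i$, where $\kappa_i=\hat p(X_i,\cdot)\,Q_m$, and its relative entropy is $\frac1n\sum_iH(\kappa_i\,|\,Q_m)$.
Replacing $\delta_{X_1}$ by $\delta_{X'}$ in this sum gives a coupling of the new marginals.
Its relative entropy is no larger, by joint convexity of $H$.
Hence
\[
\hat S'-\hat S\le\frac1n\int c(X',y)\dd\kappa_1(y).
\]
The $\kappa_i$ are exchangeable and average to $Q_m$, so $E\kappa_1=Q$.
They are also independent of $X'$.
Jensen's inequality and the symmetry of the law of $\hat S'-\hat S$ give $E(\hat S'-\hat S)^4\le2\|c\|_4^4/n^4$.
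The same holds for every $X_i$, and for every $Y_j$ with $m$ in place of $n$.

Reveal the sample points one at a time, and let $\Delta_k$ be the increments of the resulting Doob martingale of $\hat S$.
Each $\Delta_k$ is a conditional expectation of one of the differences just bounded.
The inequality $E(\sum_k\Delta_k)^4\le C\,E(\sum_k\Delta_k^2)^2$ of \citet{Bur73}, followed by Minkowski's inequality, gives
\[
\big(E(\hat S-E\hat S)^4\big)^{1/2}\le C'\sum_k(E\Delta_k^4)^{1/2}\le C''\|c\|_4^2\Big(\frac1n+\frac1m\Big)=\frac{C''\|c\|_4^2}N,
\]
with universal constants.
So $N(\hat S-E\hat S)^2$ is uniformly integrable, and the last claim follows from the first two.
\end{proof}

\appendix
\section{A density that is not square integrable}\label{app:example}
This example is not used in the proofs.
It shows that the exponent $2/3$ in Proposition~\ref{prop:density} cannot be raised to $1$.

Let $d=1$, and let $P=Q$ put mass $w_k\propto e^{-x_k^2/4}$ at $x_k=4^k$ for $k\ge1$.
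This measure is subgaussian, and $f=g$ by uniqueness.
By \eqref{eq:marg} we have $p(x_k,x_k)w_k\le1$, that is, $e^{f(x_k)}\le w_k^{-1/2}$.
Since $|x_j-x_k|\ge\frac34\max(x_j,x_k)$ for $j\ne k$,
\[
1-p(x_k,x_k)w_k\le\sum_{j\ne k}\sqrt{w_j/w_k}\;e^{-(x_j-x_k)^2/2}\le\sum_{j\ne k}e^{-\frac5{32}\max(x_j,x_k)^2}.
\]
The right side tends to zero as $k\to\infty$.
Therefore $\int p^2\dd P\dd Q\ge\sum_k\big(p(x_k,x_k)w_k\big)^2=\infty$.

\end{document}
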